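\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\kernel}{\operatorname{kernel}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\LinEq}{\operatorname{LinEq}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\EVec}{\operatorname{EVec}}
\newcommand{\Ct}{\mathfrak{C}_{\rm t}}
\newcommand{\Cc}{\mathfrak{C}_{\rm c}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{myexample}[theorem]{Example}{\bfseries}{\itshape}

\begin{document}
\title{Least Discrete Advice in Linear Algebra:\\
A Short Proof by Counting Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Least Discrete Advice in Linear Algebra}
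\institute{}
\maketitle

\begin{abstract}
Several basic tasks of real linear algebra cannot be solved from
approximations to the input alone, but can be solved once the input is
accompanied by one of finitely many hints. Ziegler determined how many
different hints are needed: $n$ for a nonzero kernel vector of a singular
$n\times n$-matrix, $n$ for an eigenbasis of a symmetric one, and
$\lfloor\log_2 n\rfloor+1$ for a single eigenvector.
We give a short, self-contained proof of these results.
All three lower bounds follow from one induction on the number of hints
that occur in an open set, combined with a single perturbation of the matrix.
The method also covers hints that depend on the encoding of the input, and it
shows that $k$ linearly independent eigenvectors need exactly
$k+\lfloor\log_2(n-k+1)\rfloor$ hints.
\end{abstract}

\section{Introduction}\label{s:Intro}
In Recursive Analysis \cite{Weihrauch} a Turing machine receives a real
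argument through rational approximations and has to approximate the result
to any requested precision. Each piece of output depends on a finite part of
the input, so only continuous problems are computable. Many discontinuous
problems become computable if the machine is also told a piece of discrete
information, such as the rank of the input matrix \cite{LA}.
\textsc{Ziegler} \cite{Advice} asked how little of this \emph{advice} will
do. His main results answer the question for three problems of linear
algebra. We prove them anew as Theorems~\ref{t:LinEq}, \ref{t:Diag}
and~\ref{t:EVec}.

\subsection{A Motivating Example}
\begin{myexample}\label{x:Plane}
Suppose that an algorithm for symmetric $2\times2$-matrices answers the zero
matrix with the eigenvector $y$. Let $P$ be the orthogonal projection onto a
line at $45^\circ$ to $y$. However small $t>0$ is, every eigenvector of $tP$
lies on one of the two lines at $45^\circ$ to $y$. So the algorithm fails
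unless, for small $t$, the advice for $tP$ differs from that for $0$.
\end{myexample}
The perturbation $tP$ is chosen \emph{after} the answer $y$ is known.
It only has to defeat this one answer, and Lemma~\ref{l:Count} will show that
such steps can be repeated at no further cost.

\subsection{The Complexity Measures}
A \emph{problem} $f:X\toto Y$, with $X$ and $Y$ subsets of Euclidean spaces,
assigns to each $x\in X$ a nonempty set $f(x)\subseteq Y$ of acceptable
answers. A \emph{name} of $x$ is a sequence of rational vectors $q_\nu$ with
$\|x-q_\nu\|<2^{-\nu}$. This encoding is computably equivalent to the usual
Cauchy representation. For a finite initial segment $p$ of a name, the set
$U_p$ of all points of $X$ having a name that begins with $p$ is open in $X$,
since it is cut out by finitely many open balls.
The following notions are those of \cite{Advice}.

\begin{definition}\label{d:Advice}
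Let $f:X\toto Y$ be a problem and $D\subseteq X$.
\begin{enumerate}
\item[a)] $f$ is \emph{computable on $D$} if some machine turns every name of
every $x\in D$ into a name of some $y\in f(x)$.
\item[b)] $f$ is \emph{continuous on $D$} if each $x\in D$ has an answer
$y\in f(x)$ such that, for every neighbourhood $V$ of $y$, we have
$f(z)\cap V\neq\emptyset$ for all $z\in D$ sufficiently close to $x$.
\item[c)] $\Cc(f)$ is the least number of classes in a partition of $X$ such
that $f$ is computable on each class. $\Ct(f)$ is defined likewise with
`continuous' in place of `computable'.
\end{enumerate}
\end{definition}
The classes are called \emph{colours}, and the advice for $x$ is its colour.
Colours may be arbitrary sets. We shall use without comment that real
arithmetic is computable and that strict inequalities between reals are
semi-decidable.

\subsection{Related Work}
The upper bounds are due to \textsc{Ziegler} and \textsc{Brattka} \cite{LA}
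for kernels and eigenbases, and to \cite{Advice} for a single eigenvector.
We include their algorithms, with proofs, to be self-contained.
What is new here is the proof of the lower bounds.
\begin{description}
\item[\sf Witnesses of discontinuity.]
The proof in \cite{Advice} (we refer to the arXiv text) builds in advance a
tree of multiply indexed sequences of matrices that defeats all answers at
once. It normalizes the answers, separates the answer sets by a uniform
distance, and extracts a `witness of $d$-discontinuity' by repeatedly passing
to subsequences. For single eigenvectors it also needs a tree of subspaces
with prescribed intersections, and it is carried out for $n$ a power of two.
None of these steps occurs below, and all $n$ are treated alike.
We do keep from \cite{Advice} the idea of raising the rank or splitting an
eigenspace by a small perturbation.
\item[\sf Weihrauch reductions.]
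\textsc{Brattka} and \textsc{Pauly} \cite{BP} show that lower bounds on advice
transfer along Weihrauch reductions, and they apply this to examples from
\cite{Advice}. That route needs a reduction from a suitable omniscience
principle, as well as a lower bound for the principle itself.
Our argument works directly with the matrices and needs neither.
\item[\sf Levels and games.]
Measuring discontinuity by an iterated local condition goes back at least to
\textsc{Hertling}'s levels \cite{Hertling}. Letting an adversary react to
the proposed answers is also a familiar idea; see \cite{Mourad} for a recent
game of this kind for multivalued functions. Lemma~\ref{l:Count} is in the
same spirit, but uses no result from these works.
\end{description}

\section{Counting Colours}\label{s:Count}
We first recall why computability implies continuity.

\begin{observation}\label{o:Cont}
$\Ct(f)\leq\Cc(f)$.
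\end{observation}
\begin{proof}
Let a machine compute $f$ on $D$. Run it on a name of $x\in D$, and let $y$ be
its answer. Given a neighbourhood $V$ of $y$, the output confines the answer
to $V$ after some finite segment $p$ of the input has been read.
Hence $f(z)$ meets $V$ for all $z\in U_p\cap D$.
\qed\end{proof}

The next lemma is our only tool for lower bounds.

\begin{lemma}\label{l:Count}
Let $Y$ be an open subset of a Euclidean space, and let $f:X\toto Y$ have a
graph that is closed in $X\times Y$. Let $X_0,\ldots,X_d\subseteq X$ with
$X_d\neq\emptyset$ satisfy:
\begin{enumerate}
\item[$(*)$] Whenever $j\geq1$, $A\in X_j$ and $y\in f(A)$, there is a closed
subset $Z$ of $Y$ with $y\notin Z$, and there are $A'\in X_{j-1}$ arbitrarily
close to $A$ with $f(A')\subseteq Z$.
\end{enumerate}
Then $\Ct(f)\geq d+1$.
\end{lemma}
\begin{proof}
Colour $X$ so that $f$ is continuous on each colour. We show by induction
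on $j$:
\begin{center}
\emph{Every open $U\subseteq X$ that meets $X_j$ meets at least $j+1$ colours.}
\end{center}
This is trivial for $j=0$. Let $j\geq1$, and let $A\in U\cap X_j$ have colour
$D$. Take $y\in f(A)$ as in Definition~\ref{d:Advice}b), then $Z$ as in $(*)$,
and then a compact neighbourhood $K\subseteq Y\setminus Z$ of $y$.
After shrinking $U$ around $A$, we have $f(z)\cap K\neq\emptyset$ for all
$z\in U\cap D$. Thus
\[ U'\;:=\;\{z\in U: f(z)\cap K=\emptyset\} \]
is disjoint from $D$. It is open: if $z_\nu\to z$ in $X$ and
$y_\nu\in f(z_\nu)\cap K$, then $(y_\nu)$ has an accumulation point, which
lies in $f(z)\cap K$. By $(*)$ it meets $X_{j-1}$.
So $U'$ meets at least $j$ colours, and $U$ meets $D$ as well.
\qed\end{proof}

\section{Applications}\label{s:Appl}
The answers below are nonzero vectors or linearly independent tuples of
vectors, so they range over an open set $Y$. The graphs are closed in
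$X\times Y$ because they are given by equations: a vector $y\neq0$ is in the
kernel of $A$ iff $Ay=0$, and it is an eigenvector of $A$ iff
$\langle y,y\rangle Ay=\langle y,Ay\rangle y$.
By Observation~\ref{o:Cont} and Lemma~\ref{l:Count}, each theorem therefore
requires only an algorithm and a check of $(*)$.

\subsection{Solving Linear Equations}
\begin{theorem}\label{t:LinEq}
Let $n,m\geq1$ and $d:=\min(n,m-1)$. On the real $n\times m$-matrices of rank
at most $d$, consider $\LinEq_{n,m}(A):=\kernel(A)\setminus\{0\}$. Then
\[ \Ct(\LinEq_{n,m})\;=\;\Cc(\LinEq_{n,m})\;=\;d+1 . \]
As advice, $\rank(A)$ suffices, even for finding a basis of the kernel.
\end{theorem}
\begin{proof}
Given $r=\rank(A)\in\{0,\ldots,d\}$, search for a nonzero $r\times r$-minor
(the empty one if $r=0$). Its $r$ rows span the row space, so they determine
the kernel. Set one of the $m-r\geq1$ unknowns outside the minor to $1$ and
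the others to $0$, and solve for the remaining $r$ unknowns by Cramer's rule.
The $m-r$ vectors obtained in this way form a basis of the kernel.

For the lower bound put $X_j:=\{A:\rank(A)\leq d-j\}$, so that $0\in X_d$.
Let $j\geq1$, $A\in X_j$ and $y\in\kernel(A)\setminus\{0\}$.
Since $\rank(A)<n$, there is some $w\in\IR^n\setminus\range(A)$.
For $t>0$ the matrix $A':=A+t\,wy^{\mathsf T}$ lies in $X_{j-1}$.
If $A'x=0$, then $t\langle y,x\rangle w=-Ax\in\range(A)$, which forces
$\langle y,x\rangle=0$. So $(*)$ holds with $Z:=y^\perp\cap Y$.
\qed\end{proof}

\subsection{Diagonalizing a Symmetric Matrix}\label{s:Diag}
From now on $X$ is the space of real symmetric $n\times n$-matrices, $n\geq1$.
We write $\lambda_1\leq\cdots\leq\lambda_n$ for the eigenvalues of $A\in X$
and $\sigma(A)$ for the set of them. Call $i\in\{0,\ldots,n\}$ a \emph{cut} if
$i\in\{0,n\}$ or $\lambda_i<\lambda_{i+1}$. Consecutive cuts $i<j$ correspond
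to an eigenspace of dimension $j-i$.

\begin{observation}\label{o:Cuts}
From a name of $A$ one can enumerate its cuts. Given also two consecutive cuts
$i<j$, one can compute a basis of the eigenspace of $\lambda_j$.
\end{observation}
\begin{proof}
The $\lambda_i$ are computable from $A$. Indeed, for rational matrices they
can be approximated by exact root isolation, and Weyl's inequality
$|\lambda_i(A)-\lambda_i(B)|\leq\|A-B\|$ for symmetric $A,B$
\cite[Corollary~III.2.6]{Bhatia} bounds the error caused by passing to a
rational matrix. So being a cut is semi-decidable.
For consecutive cuts $i<j$, the matrix $A-\lambda_j\id$ has the known rank
$n-(j-i)$, and the algorithm of Theorem~\ref{t:LinEq} applies.
\qed\end{proof}

The perturbation of Example~\ref{x:Plane} works inside any eigenspace:

\begin{lemma}\label{l:Split}
Let $y\neq0$ lie in an eigenspace $E$ of $A\in X$, where $\dim E=a+b$ with
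$a,b\geq1$. Then there are a closed set $Z\subseteq\IR^n$ with $y\notin Z$ and
matrices $A'\in X$ arbitrarily close to $A$ such that
\begin{enumerate}
\item[a)] $A'$ has the same eigenspaces as $A$, except that $E$ is replaced by
two eigenspaces of dimensions $a$ and $b$;
\item[b)] all eigenvectors of $A'$ lie in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rotate an orthonormal basis $e_1,\ldots,e_{a+b}$ of $E$ so that $y$ is a
multiple of $e_1+\cdots+e_{a+b}$. Let $W$ be the span of $e_1,\ldots,e_a$ and
$P$ the orthogonal projection onto $W$. For small $t>0$, the eigenspaces of
$A':=A+tP$ are $W$, $E\cap W^\perp$, and the eigenspaces of $A$ other
than $E$. All of them lie in $Z:=W\cup W^\perp$, and $y$ does not.
\qed\end{proof}

\begin{theorem}\label{t:Diag}
Let $\Diag_n(A)$ be the set of all bases $(y_1,\ldots,y_n)$ of $\IR^n$ that
consist of eigenvectors of $A$. Then
\[ \Ct(\Diag_n)\;=\;\Cc(\Diag_n)\;=\;n . \]
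As advice, $\Card\sigma(A)$ suffices.
\end{theorem}
\begin{proof}
Given $\Card\sigma(A)\in\{1,\ldots,n\}$, wait until all $\Card\sigma(A)+1$
cuts have appeared. Then Observation~\ref{o:Cuts} yields a basis of every
eigenspace.

For the lower bound put $X_j:=\{A:\Card\sigma(A)\leq n-j\}$, so that
$0\in X_{n-1}$. Let $j\geq1$ and $A\in X_j$. In any eigenbasis of $A$ two
vectors share an eigenvalue, so some $y_i$ lies in an eigenspace of dimension
at least $2$. Split this eigenspace by Lemma~\ref{l:Split} with $y=y_i$.
This adds one eigenvalue, hence $A'\in X_{j-1}$. So $(*)$ holds with the
closed set of all bases whose $i$-th vector lies in $Z$.
\qed\end{proof}

\subsection{Finding One Eigenvector}
\begin{theorem}\label{t:EVec}
Let $\EVec_n(A)$ be the set of eigenvectors of $A$, and let $\mu(A)$ be the
least dimension of an eigenspace of $A$. Then
\[ \Ct(\EVec_n)\;=\;\Cc(\EVec_n)\;=\;\lfloor\log_2 n\rfloor+1 . \]
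As advice, $\lfloor\log_2\mu(A)\rfloor$ suffices.
\end{theorem}
\begin{proof}
Let $d:=\lfloor\log_2 n\rfloor$.
Given $\ell=\lfloor\log_2\mu(A)\rfloor\in\{0,\ldots,d\}$, wait for two cuts
$i<j$ with $j-i<2^{\ell+1}$. Such cuts exist because $\mu(A)<2^{\ell+1}$.
They are consecutive because any two cuts are at least $\mu(A)\geq2^\ell$
apart. Now apply Observation~\ref{o:Cuts}.

For the lower bound put $X_j:=\{A:\mu(A)\geq2^j\}$, so that $0\in X_d$.
Let $j\geq1$, and let $y$ be an eigenvector of $A\in X_j$. Its eigenspace has
dimension at least $2^j$. Split it by Lemma~\ref{l:Split} with
$a,b\geq2^{j-1}$. Then $A'\in X_{j-1}$, so $(*)$ holds with $Z\cap Y$.
\qed\end{proof}

\section{Conclusion and Extensions}\label{s:Conclusion}
The proof of the three theorems is complete. In each case the lower bound
counts how many times in a row a perturbation can defeat the current answer,
starting from the zero matrix. We close with two extensions, neither of which
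was used above.

\subsection{Advice Depending on the Name}
A \emph{realizer} of $f$ maps each name of each $x\in X$ to a name of some
element of $f(x)$. In the \emph{weak} advice of \cite{Advice}, which is the
notion adopted in \cite{BP}, one colours names instead of points.
Names are topologized by their initial segments. The conclusion of
\cite{Advice} states without proof that its lower bounds extend to this
setting. Our induction does so directly.

\begin{proposition}
Under the hypotheses of Lemma~\ref{l:Count}, let $F$ be a realizer of $f$, and
colour the names so that the restriction of $F$ to each colour is continuous.
Then at least $d+1$ colours occur.
\end{proposition}
\begin{proof}
We show that if $U_p$ meets $X_j$, then the names beginning with $p$ carry at
least $j+1$ colours. This is trivial for $j=0$. For $j\geq1$, extend $p$ to a
name of some $A\in X_j$. Let $D$ be the colour of this name and $y$ the answer
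that $F$ gives to it. Choose $Z$ and $K$ as in the proof of
Lemma~\ref{l:Count}. Lengthen $p$ along this name until $F$ answers within $K$
on all names in $D$ that begin with $p$.
As before, $U':=\{z\in U_p:f(z)\cap K=\emptyset\}$ is open and contains some
$A'\in X_{j-1}$. Extend $p$ to $p'$ with $A'\in U_{p'}\subseteq U'$.
The names beginning with $p'$ carry at least $j$ colours, and $D$ is not among
them.
\qed\end{proof}

\subsection{Finding Several Eigenvectors}
Theorems~\ref{t:Diag} and~\ref{t:EVec} are the two ends of one formula, which
to our knowledge is new.

\begin{theorem}
For $1\leq k\leq n$, let $\EVec_{n,k}(A)$ be the set of linearly independent
$k$-tuples of eigenvectors of $A$. Then
\[ \Ct(\EVec_{n,k})\;=\;\Cc(\EVec_{n,k})\;=\;k+\lfloor\log_2(n-k+1)\rfloor . \]
\end{theorem}
\begin{proof}
Put $e:=n-k+1$ and $d:=\lfloor\log_2 e\rfloor$.
A \emph{block} is a set $\{i+1,\ldots,j\}$ with cuts $i<j$.
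A \emph{selection} is a list of disjoint blocks $I_1,\ldots,I_s$ whose total
size $M$ satisfies $M-\Card(I_s)<k\leq M$. Then $s\leq k$, so its
\emph{weight}
\[ k-s+\lfloor\log_2(M-k+1)\rfloor \]
lies in $\{0,\ldots,k-1+d\}$. The single block $\{1,\ldots,n\}$ is always a
selection. Take the least weight of a selection as advice, and enumerate cuts
until a selection of that weight appears. If each of its blocks comes from
consecutive cuts, Observation~\ref{o:Cuts} yields $M\geq k$ independent
eigenvectors.

Suppose instead that a further cut divides one of the blocks. Replace that
block by its two parts, the smaller one first. If the result is a selection,
its weight is lower by one. Otherwise the block was $I_s$, and the size $b$ of
the larger part satisfies $M-b\geq k$. Dropping that part leaves a selection
of $s$ blocks. Since $M-k+1\leq\Card(I_s)\leq2b$, the quantity $M-k+1$ has at
least been halved, so again the weight is lower. Both cases contradict
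minimality.

For the lower bound we define $X_0,\ldots,X_{d+k-1}$ as follows.
\begin{itemize}
\item For $0\leq j\leq d$, let $A\in X_j$ if the eigenspaces of dimension less
than $2^j$ have total dimension less than $k$.
\item For $1\leq i<k$, let $A\in X_{d+i}$ if some eigenspace has dimension at
least $e+i$.
\end{itemize}
Then $0\in X_{d+k-1}$. Consider $k$ independent eigenvectors of $A$.
If $A\in X_j$ with $1\leq j\leq d$, one of them lies in an eigenspace of
dimension at least $2^j$. Splitting it with $a,b\geq2^{j-1}$ leads to
$X_{j-1}$. If $A\in X_{d+i}$ with $i\geq1$, one of them lies in the eigenspace
from the definition of $X_{d+i}$, because the others have total dimension less
than $k$. Splitting it with $a=1$ leads to $X_{d+i-1}$. For $i=1$ this holds
because an eigenspace of dimension at least $e\geq2^d$ remains, and the others
have total dimension at most $n-e<k$.
In both cases Lemma~\ref{l:Split} gives $(*)$ as in Theorem~\ref{t:Diag}.
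\qed\end{proof}

\end{document}
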